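\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pr}[1]{\mathbb P^{#1}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\Ku}{\mathsf{Ku}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title[Non-emptiness of moduli spaces on Kuznetsov components]{Non-emptiness of moduli spaces on the Kuznetsov components of higher-dimensional cubics and quartic double covers}
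\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Calabi--Yau category of any smooth cubic sevenfold or quartic double fivefold contains a Gepner semistable object of every nonzero numerical class. Outside finitely many rays, we find stable objects. All moduli spaces are also non-empty for every smooth cubic fivefold, and for very general cubics of dimension 6, 8 and 10. These results follow from one that holds in all dimensions: the lattice spanned by a linear subspace and its rotations consists of classes of semistable objects. The objects are constructed from linear complexes on $\pr 2$ and $\pr 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety of dimension $n\geq 3$ which is either a cubic hypersurface in $\pr{n+1}$, or a \textit{quartic double $n$-fold}, that is, a double cover of $\pr n$ branched along a quartic. Set $d=3$ in the first case and $d=4$ in the second. The \textit{Kuznetsov component}
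\[\Ku(X)\coloneqq\langle \sO_X,\dots,\sO_X(n-2)\rangle^\perp\subset D^b(X)\]
has a rotation autoequivalence $\tau$ with $\tau^d\simeq[2]$. We write $N(\Ku(X))$ for its numerical Grothendieck group.

Following Toda \cite{Toda}, a stability condition $\sigma$ on $\Ku(X)$ is called \textit{Gepner} if $\tau$ increases phases by $2/d$ (see Definition \ref{def_Gepner}). Such stability conditions were recently constructed by Aravena, Liu and Tevelev \cite{ALT} and by Wu \cite{Wu}. They have proper moduli spaces $M_\sigma(v)$ of semistable objects, and this paper studies the problem of deciding for which $v$ these spaces are non-empty. Above dimension four, the only case where we know of a previous solution is that of a general cubic fivefold \cite{Liu}.

\smallskip

Our main result solves the problem for six families.

\begin{thm}[= (\ref{cor_all_classes})]\label{intro_all}
Let $X$ be a smooth cubic of dimension $5$ or $7$, a smooth quartic double fivefold, or a very general cubic of dimension $6$, $8$ or $10$. Let $\sigma$ be a Gepner stability condition on $\Ku(X)$. Then $M_\sigma(v)\neq\emptyset$ for every nonzero $v\in N(\Ku(X))$.
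\end{thm}

For cubic sevenfolds and quartic double fivefolds, $\Ku(X)$ is a Calabi--Yau category of dimension 3 \cite{IM,Kuz19}, and we can say more. Set $\zeta=e^{i\pi/3}$ if $d=3$ and $\zeta=i$ if $d=4$. After rescaling, the central charge identifies $N(\Ku(X))$ with $\Z[\zeta]$. Every element of $\Z[\zeta]$ is a unit times $p+q\zeta^{\pm1}$, with integers $p\geq q\geq0$.

\begin{thm}[= (\ref{thm_stable}) + (\ref{lem_planes_exist})]\label{intro_CY}
Let $X$ be a smooth cubic sevenfold or quartic double fivefold, and let $\sigma$ be a Gepner stability condition. If $v$ is a unit times $p+q\zeta^{\pm1}$ with $p\geq q\geq1$, then the stable locus of $M_\sigma(v)$ is non-empty, of dimension greater than $q^2/4$.
\end{thm}

The classes left out by Theorem \ref{intro_CY} lie on six rays if $d=3$, and on four if $d=4$.

\smallskip

Both results come from the linear subspaces of $X$. A $k$-plane $\Pi\subset X$ defines an object $E_\Pi\in\Ku(X)$, and the classes of the $\tau^jE_\Pi$ span a subgroup $\Lambda_\Pi\subset N(\Ku(X))$.

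\begin{thm}[= (\ref{thm_planes_stable}) + (\ref{thm_lattice})]\label{intro_lattice}
Let $X$ be a smooth cubic or quartic double $n$-fold, $\sigma$ a Gepner stability condition, and $\Pi\subset X$ a $k$-plane with $2\leq k<n/2$. Then $E_\Pi$ is $\sigma$-stable. Every nonzero class of $\Lambda_\Pi$ is the class of a $\sigma$-semistable object, and every primitive element of $\Lambda_\Pi$ is the class of a $\sigma$-stable object.
\end{thm}

If $n=2k+1$, then $\Lambda_\Pi=N(\Ku(X))$. For example, all moduli spaces are non-empty for the Fermat cubic of any odd dimension $n\geq5$.

\subsection*{Related works and remarks}

The model for these statements is the theorem of Mukai and Yoshioka on K3 surfaces \cite{Yos}, which was extended to cubic fourfolds in \cite{BLMNPS}. Li, Lin, Pertusi and Zhao \cite{LLPZ} prove non-emptiness for several Fano threefolds, including cubics and quartic double solids. Liu treats general cubic fivefolds in \cite[Theor. 1.4]{Liu}.

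We use the induction of \cite{LLPZ}: a primitive vector of a rank 2 lattice is the sum of two shorter vectors forming a basis, and a non-split extension of stable objects of these two classes is stable. In low dimension, the extension exists because an Euler characteristic is negative. In the two Calabi--Yau cases that Euler characteristic is always $+1$ (Remark \ref{rmk_sign}), and it gives no information. The new ingredient here is a functor from linear complexes on $\pr 2$ and $\pr 3$ to $\Ku(X)$ which is injective on $\Ext^1$. It lets us use the Euler form of projective space, which has the required sign. On $\pr 2$, these complexes are the Kronecker complexes of \cite{DLP}.

As in \cite[Prop. 5.7]{PY} and \cite[Cor. 2.10]{PR}, the rotation identifies the moduli spaces of the classes in one orbit. Preservation of stability under pushforward from a threefold to a fourfold is studied in \cite{FGLZ}; Lemma \ref{lem_push} is an analogue in arbitrary dimension.

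Our results do not cover every cubic. In large dimension, a general cubic contains no $k$-plane with $n\leq 2k+2$, and we do not claim that the lattices $\Lambda_\Pi$ exhaust $N(\Ku(X))$. We also leave open whether proper multiples of a unit are classes of stable objects.

\subsection*{Structure of the paper}
Section \ref{sec_preliminaries} collects the results that we quote. In Section \ref{sec_planes} we show that linear subspaces give stable objects. Section \ref{sec_linear} constructs stable objects of primitive class from linear complexes. Section \ref{sec_moduli} deals with cubic fivefolds and with non-primitive classes, and completes the proofs.

\section{Preliminaries}\label{sec_preliminaries}

\subsection{Stability conditions}

We refer to \cite{Bri} for the definitions. A stability condition is written $\sigma=(Z,\sP)$, and it is always numerical and satisfies the support property. The largest and smallest phases of the Harder--Narasimhan (HN) factors of $E$ are $\phi^\pm(E)$. The \textit{stable factors} of $E$ are the Jordan--H\"older factors of its HN factors.

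The next lemma is a slight variant of the extension argument of \cite{LLPZ}.

\begin{lemma}\label{lem_extension}
Let $A\to M\to B$ be a non-split exact triangle, with $A$ and $B$ stable and $0<\phi(B)-\phi(A)<1$. Suppose that, for one of the two orderings $(v,w)$ of $Z(A)$ and $Z(B)$, no value of $Z$ lies strictly between the lines $\R v$ and $w+\R v$. Then $M$ is stable.
\end{lemma}

\begin{proof}
Assume $v=Z(A)$; the other case is dual. Let $h\colon\C\to\R$ be the real linear form with $h(v)=0$ and $h(w)=1$. By hypothesis, $h\circ Z$ takes integer values. The stable factors of $M$ have phases in $[\phi(A),\phi(B)]$. So $h\circ Z$ is non-negative on them, and vanishes only on those of phase $\phi(A)$.

Suppose that $M$ has more than one stable factor. Since $h(Z(M))=1$, one of them has phase $\phi(A)$. Hence there is a nonzero map $M\to A'$ with $A'$ stable of phase $\phi(A)$. As $\Hom(B,A')=0$, the composition $A\to M\to A'$ is nonzero. It is then an isomorphism, and the triangle splits.
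\end{proof}

\subsection{Kuznetsov components and matrix factorizations}\label{sec_MF}

If $d=3$, let $S=\C[x_0,\dots,x_{n+1}]$ and let $W$ be the equation of $X$. If $d=4$, let $S=\C[x_0,\dots,x_n,z]$ and $W=z^2-f$, where $f$ is the equation of the branch divisor. The $x_i$ have degree 1, and $z$ has degree 2.

A \textit{factorization} is a pair of finitely generated graded $S$-modules with maps $P^0\to P^1\to P^0(d)$, both of whose compositions are $W$. A graded $S/W$-module is a factorization with $P^1=0$. By Orlov's theorem \cite{Orl}, $\Ku(X)$ is equivalent to the homotopy category of free factorizations. We identify the two categories so that $\tau$ is the grading shift $(1)$ \cite[Theor. 6.13]{BFK}. This category is also the absolute derived category of all factorizations, and there morphisms out of a free factorization are computed in the homotopy category \cite[Sec. 3]{BFK}. The Serre functor is $\tau^{1-n}[n]$ \cite{Kuz19}.

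We will mostly use the autoequivalence $\rho$ and the constants
\[\rho\coloneqq\tau^{-1}[1],\qquad \delta\coloneqq1-\frac2d,\qquad \zeta=e^{i\pi\delta}.\]

\begin{definition}\label{def_Gepner}
A stability condition $\sigma=(Z,\sP)$ on $\Ku(X)$ is \textit{Gepner} if:
\begin{itemize}
\item[--] $Z(\tau E)=e^{2\pi i/d}Z(E)$ and $\tau\sP(\phi)=\sP(\phi+2/d)$ for all $E$ and $\phi$;
\item[--] it has a mass-Hom bound: for each object $A$ there is a constant $c_A$ such that $\dim\Hom(A,E)\leq c_A\sum|Z(E_i)|$ for all $E$, where the $E_i$ are the HN factors of $E$.
\end{itemize}
\end{definition}

Then $\rho$ multiplies $Z$ by $\zeta$ and increases phases by $\delta$. Gepner stability conditions exist on all smooth cubics by \cite[Theor. 1.2]{ALT} and \cite[Theor. 1.1]{Wu}. The construction extends to double covers: see \cite{ALT}, and \cite{Wu} for quartic double fivefolds.

Let $i\colon Y\to X$ be a smooth \textit{hyperplane section}, that is, the zero locus of some $x\in S$ of degree 1, with $\dim Y\geq3$. Reduction modulo $x$ and restriction of scalars give adjoint functors $i^*\dashv i_*$ between the categories of factorizations. They commute with $\tau$, and there is a triangle
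\begin{equation}\label{eq_unit}
A\to i_*i^*A\to\rho A.
\end{equation}

\begin{proposition}[{\cite[Prop. 3.1]{Wu}; see also \cite{ALT}}]\label{prop_Wu}
Let $(Z,\sP)$ be a Gepner stability condition on $\Ku(X)$. Then
\[Z_Y\coloneqq Z\circ i_*,\qquad \sP_Y(\phi)\coloneqq\{F\mid i_*F\in\sP(\phi)\}\]
define a Gepner stability condition on $\Ku(Y)$.
\end{proposition}

\begin{thm}[{\cite[Theor. 2.35]{HLR}, \cite[Cor. 1.3]{ALT}}]\label{thm_moduli}
Let $\sigma$ be a Gepner stability condition. The semistable objects of class $v$ and fixed phase form an open substack $\sM_\sigma(v)$ of the stack of objects of $\Ku(X)$. It is algebraic, of finite type, with affine diagonal. It has a proper good moduli space $M_\sigma(v)$, which parametrizes S-equivalence classes.
\end{thm}

As usual, the closed points of $\sM_\sigma(v)$ are the polystable objects, and the tangent space at $E$ is $\Ext^1(E,E)$. The stable locus is open, and it is a $\Gm$-gerbe over its image. Theorem \ref{thm_moduli} enters our constructions only in Section \ref{sec_nonprimitive}.

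\section{Linear subspaces of \texorpdfstring{$X$}{X}}\label{sec_planes}

From now on, $\sigma=(Z,\sP)$ is a Gepner stability condition on $\Ku(X)$.

\subsection{Koszul factorizations}

\begin{definition}
A \textit{$k$-plane} is a subvariety $\Pi\subset X$ whose coordinate ring $T=S/I_\Pi$ is a polynomial ring in $k+1$ variables of degree 1. We denote by $E_\Pi\in\Ku(X)$ the object defined by the module $T$. We allow $\Pi=\emptyset$, for which $T=\C$.
\end{definition}

The ideal $I_\Pi$ is generated by a regular sequence $u_0,\dots,u_{n-k}$. The $u_i$ are linear, except that for $d=4$ one of them is $z$ minus a quadric in the $x_i$. Write $W=\sum u_iw_i$, and note that $\deg w_i\geq2$.

Let $K$ be the \textit{Koszul factorization}: the exterior algebra over $S$ on $n-k+1$ generators, with differential given by contraction with $u$ plus wedge product with $w$. The augmentation $K\to T$ is an isomorphism in $\Ku(X)$ (see \cite[Sec. 2]{Dyc}). It induces an $S$-linear quasi-isomorphism
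\begin{equation}\label{eq_qis}
\End_S(K)\to\Hom_S(K,T).
\end{equation}
The $u_i$ vanish in $T$. So the right-hand side is the Koszul complex $\Kos(w;T)$, placed in non-positive cohomological degrees and folded by the identification $(d)=[2]$. The identity of $K$ maps to $1\in T$. In particular,
\begin{equation}\label{eq_Hom}
\Hom(E_\Pi,E_\Pi(j)[m])=\bigoplus_{l\in\Z}H^{m-2l}(\Kos(w;T))_{j+ld}.
\end{equation}

If $\Pi'\subset\Pi$ is a hyperplane, its equation gives a triangle
\begin{equation}\label{eq_flag}
E_\Pi(-1)\to E_\Pi\to E_{\Pi'}\to\rho E_\Pi,
\end{equation}
so that $Z(E_{\Pi'})=(1+\zeta)Z(E_\Pi)$.

\begin{lemma}\label{lem_lattice}
Let $\Pi$ be a $k$-plane. Suppose that $n=2k+1$, or that $n=2k+2$ and $X$ is a very general cubic. Then $E_\Pi$ and $\tau E_\Pi$ form a basis of $N(\Ku(X))$, and $Z/Z(E_\Pi)$ is an isomorphism $N(\Ku(X))\simeq\Z[\zeta]$.
\end{lemma}

\begin{proof}
The rational Hodge classes of $X$ are spanned by the powers of the hyperplane class, by the Lefschetz and Noether--Lefschetz theorems. Hence $N(\Ku(X))$ has rank $(n+1)-(n-1)=2$.

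Since $X$ is smooth, the $w_i$ have no common zero on $\Pi$, so $\Kos(w;T)$ has finite-dimensional cohomology. Set $\chi_j=\chi(E_\Pi,E_\Pi(j))$. By \eqref{eq_Hom},
\[\sum_{j\in\Z/d}\chi_jt^j=\frac{\prod_i(1-t^{\deg w_i})}{(1-t)^{k+1}}\quad\text{in }\Z[t]/(t^d-1).\]
In this ring $(1-t)(1+t+\dots+t^{d-1})=0$. For $n=2k+1$, the right-hand side is therefore
\begin{equation}\label{eq_Euler}
\begin{aligned}
(1+t)^{k+2}(1-t)&=(-t^2)^{k+2}(1-t) &&\text{if }d=3,\\
(1+t+t^2)^{k+1}(1-t^2)&=(-t^3)^{k+1}(1-t^2) &&\text{if }d=4.
\end{aligned}
\end{equation}
For $n=2k+2$ and $d=3$ it is $(-t^2)^{k+3}(1-t)^2$.

The Gram determinant of $(E_\Pi,\tau E_\Pi)$ is $\chi_0^2-\chi_1\chi_{-1}$. It equals 1 in both cases of \eqref{eq_Euler}, and 3 in the last case. So the two classes span a subgroup of finite index, and the square of the index divides 3. Hence they form a basis. The last claim follows because $Z\neq0$ and $Z(\tau E_\Pi)=e^{2\pi i/d}Z(E_\Pi)$.
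\end{proof}

\begin{remark}\label{rmk_sign}
For a 3-plane in a cubic sevenfold, or a 2-plane in a quartic double fivefold, \eqref{eq_Euler} gives $\chi(\rho E_\Pi,E_\Pi)=-\chi_1=1$. The Euler form is skew-symmetric in these cases. So $\chi(B,A)=1$ whenever $A$ and $B$ are stable, their classes form a basis, and $0<\phi(B)-\phi(A)<1$.
\end{remark}

\subsection{Linear sections}

\begin{lemma}\label{lem_push}
In the setting of Proposition \ref{prop_Wu}, $i_*$ sends stable objects to stable objects.
\end{lemma}

\begin{proof}
Let $F\in\sP_Y(\phi)$ be stable. Take an exact sequence $0\to A\to i_*F\to Q\to0$ in $\sP(\phi)$ with $A\neq0$. The functor $i_*$ preserves HN filtrations, so \eqref{eq_unit} shows that $i^*A\in\sP_Y[\phi,\phi+\delta]$. The adjoint map $i^*A\to F$ is nonzero, and it factors through the HN factor $A'$ of $i^*A$ of phase $\phi$. As $F$ is stable, $A'\to F$ is surjective in $\sP_Y(\phi)$. Hence $i_*A'\to Q$ is surjective in $\sP(\phi)$.

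On the other hand, the composition $i_*i^*A\to i_*F\to Q$ vanishes on $A$. It factors through $\rho A\in\sP(\phi+\delta)$, so it is zero. Since $\Hom(i_*A',Q)=\Hom(i_*i^*A,Q)$, we get $Q=0$.
\end{proof}

\begin{proposition}\label{prop_reduction}
Let $\Pi\subset X$ be a $k$-plane with $1\leq k<n/2$. There are a smooth linear section $i\colon X'\to X$ of dimension $2k+1$ containing $\Pi$, and a Gepner stability condition on $\Ku(X')$, such that $i_*$ preserves semistability and stability. Moreover, $i_*E_{\Pi'}=E_{\Pi'}$ for all linear subspaces $\Pi'\subset\Pi$, and $i_*$ induces an isomorphism $N(\Ku(X'))\simeq\Lambda_\Pi$.
\end{proposition}

\begin{proof}
Suppose $n\geq2k+2$. Let $D$ be the cubic $X$ if $d=3$, and the branch quartic if $d=4$. Let $L$ be the image of $\Pi$ in the projective space containing $D$. The hyperplanes containing $L$ form a projective space of dimension at least $n-k-1>k$. Those tangent to $D$ at a point of $L$ form a family of dimension at most $k$. By Bertini's theorem, a general hyperplane through $L$ thus meets $D$ transversally, and it cuts out a smooth hyperplane section of $X$ containing $\Pi$.

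Repeat this until the dimension is $2k+1$, and apply Proposition \ref{prop_Wu} and Lemma \ref{lem_push} at each step. The equality $i_*E_{\Pi'}=E_{\Pi'}$ holds by definition. By adjunction, $i_*$ descends to numerical classes. By Lemma \ref{lem_lattice} its image is $\Lambda_\Pi$, and it is injective because $Z\circ i_*$ is.
\end{proof}

\subsection{Stability of the objects \texorpdfstring{$E_\Pi$}{E}}

The proof of the next theorem uses Lemmas \ref{lem_residue} and \ref{lem_cone}, which are proved right after it.

\begin{thm}\label{thm_planes_stable}
Let $\Pi\subset X$ be a $k$-plane with $1\leq k<n/2$. Then $E_{\Pi'}$ is $\sigma$-stable for every linear subspace $\Pi'\subseteq\Pi$.
\end{thm}

\begin{proof}
We argue by induction on $k$. By Proposition \ref{prop_reduction} we may assume $n=2k+1$. Using the action of $\C$, we normalize $Z(E_\Pi)=1$. Then $Z$ takes values in $\Z[\zeta]$, by Lemma \ref{lem_lattice}.

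We first check that $E_{\Pi'}$ is stable for $\Pi'\neq\Pi$. For $k\geq2$ this is the inductive hypothesis. Let $k=1$. The object $E_\emptyset$ is stable by Lemma \ref{lem_residue}, and $Z(E_\emptyset)=(1+\zeta)^2\in\R_{>0}\,\zeta$. For a point $o\in\Pi$, apply Lemma \ref{lem_cone} to the triangle \eqref{eq_flag} of $\emptyset\subset\{o\}$. It shows that each stable factor of $E_o$ has charge $p+q\zeta$ with $p,q\geq1$. Since $Z(E_o)=1+\zeta$, there is only one factor.

Now let $\Pi'\subset\Pi$ be a hyperplane. The stable object $E_{\Pi'}$ has charge $1+\zeta$, of argument $\pi\delta/2$. By Lemma \ref{lem_cone}, the charge of each stable factor of $E_\Pi$ has argument in $(-\pi\delta/2,\pi\delta/2)$. A nonzero element of $\Z[\zeta]$ in this sector has real part at least 1. Since $Z(E_\Pi)=1$, there is again only one factor.
\end{proof}

\begin{lemma}\label{lem_residue}
The object $E_\emptyset$ is $\sigma$-stable.
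\end{lemma}

\begin{proof}
For $\Pi=\emptyset$, all the $w_i$ have degree at least $d/2$, with equality for at most one of them. So \eqref{eq_Hom} gives $\End(E_\emptyset)=\C$.

Let $\psi=\phi^+(E_\emptyset)$, and take a nonzero map $A\to E_\emptyset$ with $A$ stable of phase $\psi$. Represent $A$ by a free factorization. The map is given by a morphism of factorizations $A\to\C$, which factors through $A\otimes_S\C$. The latter is a folded complex of graded vector spaces, so it is isomorphic to its cohomology. The map $A\otimes_S\C\to\C$ is nonzero, hence split surjective. Thus $E_\emptyset$ is a direct summand of $A\otimes_S\C$.

Let $A'$ be the tensor product of $A$ with the Koszul complex on the variables $x_i$. If $d=3$, then $A\otimes_S\C\simeq A'$. If $d=4$, then $A\otimes_S\C$ is the cone of $z\colon A'(-2)\to A'$. Multiplication by $2z=\partial W/\partial z$ is null-homotopic, so this cone is $A'\oplus A'(-2)[1]$. Note that $(-2)[1]$ preserves phases when $d=4$.

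The cone of $A\to A'$ is an extension of objects $\rho^jA$ with $j\geq1$, which have phase greater than $\psi$. Hence $\phi^-(A')\geq\psi$, and the HN factor of $A'$ of phase $\psi$ is a quotient of $A$. In both cases, then, $\phi^-(A\otimes_S\C)\geq\psi$ and the HN factor of phase $\psi$ is polystable. It follows that $E_\emptyset$ is polystable of phase $\psi$. As $\End(E_\emptyset)=\C$, it is stable.
\end{proof}

\begin{lemma}\label{lem_cone}
Let $E(-1)\to E\to F\to\rho E$ be an exact triangle, with $F$ stable of phase $\theta$. Then $\theta-\delta<\phi^-(E)$ and $\phi^+(E)<\theta$.
\end{lemma}

\begin{proof}
Take a nonzero map $A\to E$ with $A$ stable of phase $\phi^+(E)$. Since $\Hom(A,E(-1))=0$, the composition $A\to F$ is nonzero, so $\phi^+(E)\leq\theta$. If equality holds, $A\to F$ is an isomorphism and $E\simeq F\oplus E(-1)$. This is impossible, because $\phi^-(E(-1))<\phi^-(E)$.

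Dually, take a nonzero map $\rho E\to B$ with $B$ stable of phase $\phi^-(E)+\delta$. Since $\Hom(E[1],B)=0$, the composition $F\to B$ is nonzero, so $\theta\leq\phi^-(E)+\delta$. Equality would give $\rho E\simeq F\oplus E[1]$, which contradicts $\phi^+(E[1])>\phi^+(\rho E)$.
\end{proof}

\section{Stable objects from linear complexes}\label{sec_linear}

In this section $n=2k+1$ with $k\geq2$, and $\Pi\subset X$ is a $k$-plane. By Theorem \ref{thm_planes_stable}, we can normalize $\sigma$ so that $E_\Pi$ is stable of phase 0 and $Z(E_\Pi)=1$. We identify $N(\Ku(X))$ with $\Z[\zeta]$ through $Z$.

\subsection{The functor \texorpdfstring{$\Phi$}{Phi}}

Choose $y_1,\dots,y_{k+1}\in S$ of degree 1 which restrict to coordinates on $\Pi$. For $3\leq r\leq k+1$ set $T_r=\C[y_1,\dots,y_r]$. This is a subring of both $S$ and $T$.

Let $\sL_r$ be the category of \textit{linear complexes}
\[A=\big[\,T_r(-1)^{\oplus a}\to T_r^{\oplus b}\to T_r(1)^{\oplus c}\,\big],\]
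placed in degrees $-1,0,1$. We call $(a,b,c)$ the \textit{type} of $A$. For $A,A'\in\sL_r$, the $j$-th term of the complex $\Hom^\bullet_{T_r}(A,A')$ is a sum of copies of $T_r(j)$. We write $\Ext^j(A,A')$ for the cohomology of its part of internal degree 0. These groups vanish unless $j=0,1,2$, and their Euler characteristic is
\begin{equation}\label{eq_chi_r}
\chi_r(A,A')=aa'+bb'+cc'-r(ab'+bc')+\binom{r+1}2ac'.
\end{equation}
In particular, $\chi_r(A,A')<0$ implies $\Ext^1(A,A')\neq0$. Each class in $\Ext^1(A,A')$ defines an extension $A'\to M\to A$ in $\sL_r$. If $r=3$, the groups $\Ext^j(A,A')$ agree with those of the associated objects of $D^b(\pr2)$, because $\sO_{\pr2}(j)$ has no higher cohomology for $j\geq-2$.

For a bounded complex $A$ of graded free $T_r$-modules of finite rank, define the factorization
\[\Phi(A)\coloneqq A\otimes_{T_r}K,\]
where $K$ is the Koszul factorization of $\Pi$. This is a dg functor, and $\Phi(T_r)=E_\Pi$.

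\begin{proposition}\label{prop_injective}
For all $A,A'\in\sL_r$, the map $\Ext^1(A,A')\to\Ext^1(\Phi A,\Phi A')$ is injective.
\end{proposition}

\begin{proof}
We have $\Hom_S(\Phi A,\Phi A')=\Hom^\bullet_{T_r}(A,A')\otimes_{T_r}\End_S(K)$. The first factor is a bounded complex of free modules. By \eqref{eq_qis}, this is then quasi-isomorphic to the folding of
\[C^\bullet\coloneqq\Hom^\bullet_{T_r}(A,A')\otimes_{T_r}\Kos(w;T).\]
Thus $H^1(C^\bullet)_0$ is a direct summand of $\Ext^1(\Phi A,\Phi A')$, and $\Phi$ sends a cocycle $\eta$ to the class of $\eta\otimes1$ in this summand.

Since $\deg w_i\geq2$, the module $\Kos^{-j}(w;T)$ is a sum of modules $T(-s)$ with $s\geq2j$. So $\Hom^j_{T_r}(A,A')\otimes\Kos^{-j}(w;T)$ is a sum of modules $T(j-s)$, and for $j>0$ it vanishes in internal degree 0. Therefore $(C^0)_0=\Hom^0_{T_r}(A,A')_0$. If $\eta\otimes1$ is a coboundary, it follows that $\eta$ is one too.
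\end{proof}

If $A\in\sL_r$ has type $(a,b,c)$, then $\Phi A$ is an extension of copies of $\rho E_\Pi$, $E_\Pi$ and $\rho^{-1}E_\Pi$. Hence
\[\Phi A\in\sP[-\delta,\delta],\qquad Z(A)\coloneqq Z(\Phi A)=a\zeta+b+c\zeta^{-1}.\]
When $\Phi A$ is stable, its phase is $\phi(A)\coloneqq\frac1\pi\arg Z(A)\in[-\delta,\delta]$. Transposition $A\mapsto A^\vee$ is an anti-autoequivalence of $\sL_r$, and $Z(A^\vee)=\overline{Z(A)}$.

\begin{definition}
A complex $A\in\sL_r$ is \textit{good} if $\Phi(A)$ and $\Phi(A^\vee)$ are both $\sigma$-stable.
\end{definition}

\begin{lemma}\label{lem_good}
Let $A\to M\to B$ be a non-split extension in $\sL_r$, with $A$ and $B$ good and $\phi(A)<\phi(B)$. Then $M$ is good in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item\label{itm_basis} $Z(A)$ and $Z(B)$ form a basis of $\Z[\zeta]$;
\item\label{itm_Hecke} $Z(A)\in\Z_{>0}$ and $Z(B)\in\zeta+\Z$.
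\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop_injective}, the images under $\Phi$ of the extension and of its transpose are non-split. Lemma \ref{lem_extension} applies to both.
\end{proof}

\subsection{Complexes of class \texorpdfstring{$m+\zeta$}{m+zeta}}

The functor $\Phi$ sends the Koszul complex on independent linear forms of $T_r$ to the Koszul factorization of the subspace that they cut out in $\Pi$. Theorem \ref{thm_planes_stable} therefore provides three kinds of good complexes:
\begin{itemize}
\item[--] the module $T_r$, with $Z=1$;
\item[--] the complex $L_1=[T_r(-1)\xrightarrow{y_1}T_r]$, whose transpose is $L_1(1)[-1]$;
\item[--] for $r=3$ and $o\in\pr2$, the self-dual Koszul complex $G_o=[T_3(-1)\to T_3^{\oplus2}\to T_3(1)]$, which represents $\sO_o[-1]$.
\end{itemize}
We set $e\coloneqq Z(G_o)=2+\zeta+\zeta^{-1}$. So $e=3$ if $d=3$, and $e=2$ if $d=4$.

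For $1\leq j\leq r$, let
\[L_j=\big[\,T_r(-1)\xrightarrow{(y_1,\dots,y_j)}T_r^{\oplus j}\,\big],\qquad Z(L_j)=j+\zeta.\]
The extensions $T_r\to L_{j+1}\to L_j$ are non-split, so all $L_j$ are good by Lemma \ref{lem_good}\ref{itm_Hecke}.

Now take $r=3$. On $\pr2$, the complexes $L_1$, $L_2$ and $L_3$ represent the structure sheaf $\sO_\ell$ of a line, the twisted ideal sheaf $I(1)$ of a point, and the twisted tangent bundle $\mathcal T_{\pr2}(-1)$. Write each integer $m\geq1$ as
\[m=1+\epsilon+eg,\qquad 0\leq\epsilon<e,\quad g\geq0.\]
We define sheaves $U_m$ of rank $\epsilon$ by induction. If $g=0$, set $U_m=L_m$. In general, let $U_{m+e}$ be the kernel of a surjection $U_m\to\sO_o$, where $o\in\ell$ if $\epsilon=0$, and $o\notin\ell$ otherwise. The triangle $G_o\to U_{m+e}\to U_m$ is non-split. By Lemma \ref{lem_good}\ref{itm_Hecke}, every $U_m$ is represented by a good complex of $\sL_3$, and
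\[Z(U_m)=m+\zeta.\]

\begin{lemma}\label{lem_U}
Let $m=1+\epsilon+eg$ and $m'=1+\epsilon'+eg'$. Then
\begin{equation}\label{eq_chi_U}
\chi_3(U_m,U_{m'})=\epsilon\epsilon'+\epsilon-2\epsilon'-1-\epsilon g'-\epsilon'g.
\end{equation}
If $|m-m'|\leq1$, then $\Ext^2(U_m,U_{m'})=0$.
\end{lemma}

\begin{proof}
By \eqref{eq_chi_r}, we have $\chi_3(L_{1+\epsilon},L_{1+\epsilon'})=\epsilon\epsilon'+\epsilon-2\epsilon'-1$, as well as $\chi_3(L_{1+\epsilon},G_o)=\chi_3(G_o,L_{1+\epsilon})=-\epsilon$ and $\chi_3(G_o,G_o)=0$. This gives \eqref{eq_chi_U}.

By Serre duality on $\pr2$, it remains to show that $\Hom(U_{m'},U_m(-3))=0$. If both sheaves have positive rank, they are slope-stable of slope $1$ or $\frac12$, and the vanishing follows. If both have rank 0, then $m=m'$ and $U_m=\sO_\ell(-g)$, so it is clear. If only $U_{m'}$ has rank 0, use that $U_m$ is torsion-free. If only $U_m$ has rank 0, use that $U_{m'}|_\ell=L_{1+\epsilon'}|_\ell$ is globally generated, while $U_m(-3)=\sO_\ell(-g-3)$ has no sections.
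\end{proof}

\subsection{Complexes of primitive class}

\begin{definition}
A pair $(B,A)$ of good complexes of $\sL_r$ is \textit{admissible} if:
\begin{itemize}
\item[--] $\phi(A)<\phi(B)$, and $Z(A)$, $Z(B)$ form a basis of $\Z[\zeta]$;
\item[--] $\Ext^2(A\oplus B,A\oplus B)=0$;
\item[--] $\chi_r(B,B)$, $\chi_r(B,A)$ and $\chi_r(A,A)$ are negative, $\chi_r(A,B)\leq0$, and $\chi_r(A,B)+\chi_r(B,A)\leq-2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_Farey}
Let $(B,A)$ be admissible and let $\alpha,\beta\geq0$ be coprime. Then there is a good $M\in\sL_r$ with
\[Z(M)=\alpha Z(B)+\beta Z(A),\qquad\Ext^2(M,M)=0,\qquad\chi_r(M,M)\leq-(\alpha+\beta)^2.\]
\end{lemma}

\begin{proof}
It suffices to find a good $M$ which is an iterated extension of $\alpha$ copies of $B$ and $\beta$ copies of $A$. We use induction on $\alpha+\beta$, the case $\alpha\beta=0$ being trivial. Otherwise, write $(\alpha,\beta)=(\alpha_+,\beta_+)+(\alpha_-,\beta_-)$ with non-negative entries and $\alpha_+\beta_--\alpha_-\beta_+=1$. Let $M_\pm$ be the corresponding good complexes. Their charges form a basis, $\phi(M_-)<\phi(M_+)$, and
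\[\chi_r(M_+,M_-)\leq\alpha_+\beta_-\,\chi_r(B,A)<0.\]
So there is a non-split extension $M_-\to M\to M_+$. It is good by Lemma \ref{lem_good}\ref{itm_basis}.
\end{proof}

\begin{proposition}\label{prop_primitive}
Assume $(d,k)\neq(3,2)$. Let $v=p+q\zeta^{\pm1}$, with $p\geq q\geq1$ coprime. For some $r\in\{3,4\}$ with $r\leq k+1$, there is a good $M\in\sL_r$ with
\[Z(M)=v,\qquad\Ext^2(M,M)=0,\qquad\chi_r(M,M)\leq-q^2/4.\]
\end{proposition}

\begin{proof}
By transposition, we may assume $v=p+q\zeta$. We will find an admissible pair $(B,A)$ such that $v=\alpha Z(B)+\beta Z(A)$ with $\alpha,\beta\geq0$, and such that the coefficient of $\zeta$ in $Z(A)$ and $Z(B)$ is at most 2. Then $\alpha+\beta\geq q/2$, and Lemma \ref{lem_Farey} concludes the proof.

Consider first $(B,A)=(U_m,U_{m+1})$, with $m=1+\epsilon+eg$. Formula \eqref{eq_chi_U} gives:
\begin{center}
\renewcommand{\arraystretch}{1.2}
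\begin{tabular}{l|cccc}
& $\chi_3(B,B)$ & $\chi_3(B,A)$ & $\chi_3(A,B)$ & $\chi_3(A,A)$\\\hline
$\epsilon=0$ & $-1$ & $-3-g$ & $-g$ & $-1-2g$\\
$\epsilon=1$, $d=4$ & $-1-2g$ & $-1-g$ & $-4-g$ & $-1$\\
$\epsilon=1$, $d=3$ & $-1-2g$ & $-2-3g$ & $1-3g$ & $1-4g$\\
$\epsilon=2$, $d=3$ & $1-4g$ & $-1-2g$ & $-7-2g$ & $-1$
\end{tabular}
\end{center}
By Lemma \ref{lem_U}, the pair is admissible for all $m\geq1$ if $d=4$, and for all $m\geq4$ if $d=3$. This settles the case $d=4$, and the case $d=3$ with $p/q\geq4$.

Let $d=3$, so that $k\geq3$. Since $\chi_3(U_3,U_4)=-1$, there is a non-split extension $U_4\to V\to U_3$ in $\sL_3$. Since $\chi_4(L_3,L_4)=-3$, there is a non-split extension $L_4\to V'\to L_3$ in $\sL_4$. Both $V$ and $V'$ are good by Lemma \ref{lem_good}\ref{itm_basis}, and they have charge $7+2\zeta$. From \eqref{eq_chi_r} and \eqref{eq_chi_U} we compute:
\begin{center}
\renewcommand{\arraystretch}{1.2}
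\begin{tabular}{ccc|cccc}
range of $p/q$ & $(B,A)$ & $r$ & $\chi_r(B,B)$ & $\chi_r(B,A)$ & $\chi_r(A,B)$ & $\chi_r(A,A)$\\\hline
$[1,2]$ & $(L_1,L_2)$ & 4 & $-2$ & $-5$ & $-1$ & $-3$\\
$[2,3]$ & $(L_2,L_3)$ & 4 & $-3$ & $-5$ & $-1$ & $-2$\\
$[3,\frac72]$ & $(L_3,V')$ & 4 & $-2$ & $-5$ & $-1$ & $-3$\\
$[\frac72,4]$ & $(V,U_4)$ & 3 & $-8$ & $-2$ & $-8$ & $-1$
\end{tabular}
\end{center}
In the first three rows the complexes have $c=0$, so $\Ext^2$ vanishes. In the last row it vanishes by Lemma \ref{lem_U}. Hence the four pairs are admissible, and they cover the remaining values of $p/q$.
\end{proof}

\section{Moduli spaces of Gepner semistable objects}\label{sec_moduli}

In Sections \ref{sec_fivefolds} and \ref{sec_nonprimitive} we keep the assumptions and the normalization of Section \ref{sec_linear}.

\subsection{Cubic fivefolds}\label{sec_fivefolds}

Proposition \ref{prop_primitive} excludes planes in cubic fivefolds. In that case the argument of \cite{LLPZ,Liu} applies, now that Theorem \ref{thm_planes_stable} supplies the initial stable object on every smooth fivefold.

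\begin{proposition}\label{prop_fivefold}
If $(d,k)=(3,2)$, then every primitive $v\in\Z[\zeta]$ is the class of a $\sigma$-stable object.
\end{proposition}

\begin{proof}
Applying a power of $\rho$, we may assume $v=p+q\zeta$ with $p,q\geq0$. We use induction on $p+q$, starting from $E_\Pi$ and $\rho E_\Pi$. If $pq\neq0$, split $v$ as in the proof of Lemma \ref{lem_Farey}. By induction, $v=Z(A)+Z(B)$ with $A,B$ stable, $0\leq\phi(A)<\phi(B)\leq\frac13$, and $Z(A)$, $Z(B)$ a basis. By Lemma \ref{lem_extension}, it suffices to show that $\Ext^1(B,A)\neq0$.

If $v=1+\zeta$, this group is $\Hom(E_\Pi,E_\Pi(1))$, which contains the linear forms on $\Pi$ by \eqref{eq_Hom}. Otherwise, write $Z(B)=p_++q_+\zeta$ and $Z(A)=p_-+q_-\zeta$. Formula \eqref{eq_Euler} gives $(\chi_0,\chi_1,\chi_2)=(-1,0,1)$, so
\[\chi(B,A)=-p_+p_--q_+q_--p_+q_-<0.\]
The Serre functor $\tau^{-4}[5]$ increases phases by $\frac73$. Hence $\Ext^j(B,A)=0$ for $j\geq3$, as well as for $j\leq0$, and we conclude that $\Ext^1(B,A)\neq0$.
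\end{proof}

\subsection{Non-primitive classes}\label{sec_nonprimitive}

The complexes of $\sL_r$ of a fixed type are parametrized by an affine scheme $R$, defined by the vanishing of the product of two matrices of linear forms. The tangent space of $R$ at $A$ is the space of 1-cocycles of $\Hom^\bullet_{T_r}(A,A)_0$. If $\Ext^2(A,A)=0$, the equations have surjective differential, so $R$ is smooth at $A$.

\begin{lemma}\label{lem_dimension}
Let $A\in\sL_r$ be such that $\Phi A$ is stable of class $v$ and $\Ext^2(A,A)=0$. Then $\Phi$ maps a neighborhood of $A$ in $R$ to the stable locus of $M_\sigma(v)$, and this map has rank at least $1-\chi_r(A,A)$ at each point. In particular, the stable locus has dimension at least $1-\chi_r(A,A)$.
\end{lemma}

\begin{proof}
By openness of stability, $\Phi$ defines a morphism from a smooth neighborhood of $A$ to the stable locus. Its differential at $A'$ is the projection of cocycles onto $\Ext^1(A',A')$, followed by the injection of Proposition \ref{prop_injective}. So its rank is $\dim\Ext^1(A',A')\geq1-\chi_r(A,A)$.
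\end{proof}

\begin{thm}\label{thm_stable}
Let $X$ have dimension $2k+1$ and contain a $k$-plane, with $k\geq2$ and $(d,k)\neq(3,2)$. Let $v$ be a unit times $p+q\zeta^{\pm1}$, with $p\geq q\geq1$. Then the stable locus of $M_\sigma(v)$ is non-empty, of dimension greater than $q^2/4$.
\end{thm}

\begin{proof}
The functor $\rho$ induces isomorphisms $M_\sigma(v)\simeq M_\sigma(\zeta v)$ which preserve the stable loci. So we may assume $v=p+q\zeta^{\pm1}$. Write $v=mv_0$ with $v_0$ primitive, and let $M\in\sL_r$ be the complex of class $v_0$ given by Proposition \ref{prop_primitive}. Then $m^2\chi_r(M,M)\leq-q^2/4$. By Lemma \ref{lem_dimension}, it suffices to find a complex $A$ of the same type as $M^{\oplus m}$, with $\Phi A$ stable and $\Ext^2(A,A)=0$. We may assume $m\geq2$.

By Lemma \ref{lem_dimension}, there are complexes $M_1,\dots,M_m$ arbitrarily close to $M$ whose images $F_j=\Phi M_j$ are stable and pairwise non-isomorphic. By semicontinuity, $\Ext^2(M_j,M_l)=0$ for all $j,l$. Moreover $\Ext^1(M_j,M_l)\neq0$, since $\chi_r(M,M)<0$. The parameter scheme is therefore smooth at $A_0=\bigoplus M_j$. So there is a family $A_t$ over a smooth pointed curve $(C,0)$ whose Kodaira--Spencer class has a nonzero component in each $\Ext^1(M_j,M_l)$. By Proposition \ref{prop_injective}, the Kodaira--Spencer class $\xi$ of the family $\Phi A_t$ has a nonzero component in each $\Ext^1(F_j,F_l)$. After shrinking $C$, we have $\Ext^2(A_t,A_t)=0$, and the family defines a morphism $C\to\sM_\sigma(v)$. We claim that $\Phi A_t$ is stable for general $t$.

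The object $F=\bigoplus F_j$ is polystable, with automorphism group $H=(\Gm)^m$. By the \'etale slice theorem \cite[Theor. 4.12]{AHR}, there are an affine $H$-scheme $Y$ with a fixed point $y$, and a morphism $[Y/H]\to\sM_\sigma(v)$ sending $y$ to $F$, which is the base change of an \'etale morphism $Y/\!/H\to M_\sigma(v)$. In particular, the tangent space of $Y$ at $y$ is the $H$-module $\Ext^1(F,F)$. After passing to an \'etale neighborhood of $0$, the family lifts to a map $\gamma\colon C\to Y$ with $\gamma(0)=y$ and $\gamma'(0)=\xi$.

For $j\neq l$, choose a linear form on $\Ext^1(F_j,F_l)$ which does not vanish on $\xi$, and lift it to a semi-invariant function $h_{jl}$ on $Y$. The weights of $h_{jl}$ and $h_{lj}$ are the two ratios of the $j$-th and $l$-th coordinates of $H$. For general $t$, no $h_{jl}$ vanishes at $\gamma(t)$. The products $h_{jl}h_{lj}$ are invariant, so no $h_{jl}$ vanishes anywhere on the closure of the orbit of $\gamma(t)$.

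Every stabilizer on this closure is thus contained in the diagonal $\Gm$. It equals $\Gm$, because it is the automorphism group of a nonzero object. So all orbits in the closure have the same dimension, and the orbit of $\gamma(t)$ is closed. This shows that $\Phi A_t$ is polystable with automorphism group $\Gm$, hence stable.
\end{proof}

\subsection{Non-emptiness}

We return to $X$ of arbitrary dimension.

\begin{thm}\label{thm_lattice}
Let $\Pi\subset X$ be a $k$-plane with $2\leq k<n/2$, and let $0\neq v\in\Lambda_\Pi$. Then $v$ is the class of a $\sigma$-semistable object. It is the class of a $\sigma$-stable object in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $v$ is primitive in $\Lambda_\Pi$;
\item $(d,k)\neq(3,2)$, and $v$ is not an integer multiple of any class $[\tau^jE_\Pi]$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop_reduction} we may assume $n=2k+1$, so that $\Lambda_\Pi=\Z[\zeta]$. The units are the classes $\pm[\tau^jE_\Pi]$, and they are represented by stable objects by Theorem \ref{thm_planes_stable}. Up to a power of $\rho$, every other primitive class is $p+q\zeta^{\pm1}$ with $p\geq q\geq1$. So (i) follows from Propositions \ref{prop_primitive} and \ref{prop_fivefold}. Direct sums then give semistable objects of all nonzero classes. Finally, (ii) is Theorem \ref{thm_stable}.
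\end{proof}

\begin{lemma}\label{lem_planes_exist}
Every cubic of dimension $n$ contains a $k$-plane for $(n,k)=(5,2)$, $(6,2)$, $(7,3)$, $(8,3)$ and $(10,4)$. Every quartic double fivefold contains a $2$-plane.
\end{lemma}

\begin{proof}
By \cite[Th\'eor\`eme 2.1]{DM}, a cubic of dimension $n$ contains a $k$-plane as soon as $(k+1)(n+1-k)\geq\binom{k+3}3$. This holds for the listed pairs.

For the second claim, we need a plane in $\pr5$ on which $f$ is the square of a quadric $Q$: the equation $z=Q$ then defines a 2-plane of $X$. The existence of such a plane is a closed condition on $f$. So it suffices to show that the map
\[(l_1,l_2,l_3,c_1,c_2,c_3,Q)\mapsto l_1c_1+l_2c_2+l_3c_3+Q^2\]
is dominant, where the $l_i$ are linear and the $c_i$ are cubic. The image of its differential is the degree 4 part of the ideal $(l_i,c_i,Q)$. Choose the $l_i$ and $Q$ so that they cut out a smooth conic, with coordinates $[s:t]$. Choose the $c_i$ so that they restrict to $s^6$, $s^3t^3$ and $t^6$. These three forms generate all binary octics, so the differential is surjective.
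\end{proof}

\begin{corollary}\label{cor_all_classes}
Let $X$ be a smooth cubic of dimension $5$ or $7$, a smooth quartic double fivefold, or a very general cubic of dimension $6$, $8$ or $10$. Then $M_\sigma(v)\neq\emptyset$ for every nonzero $v\in N(\Ku(X))$.
\end{corollary}

\begin{proof}
Let $\Pi$ be the linear subspace given by Lemma \ref{lem_planes_exist}. Lemma \ref{lem_lattice} shows that $\Lambda_\Pi=N(\Ku(X))$, so Theorem \ref{thm_lattice} applies to every nonzero class.
\end{proof}

\begin{remark}
For cubics of odd dimension and for quartic double fivefolds, each connected component of the stability manifold of $\Ku(X)$ is a single $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit \cite[Theor. 1.3]{Wu}. In these cases, the results above hold for every stability condition in the component of $\sigma$.
\end{remark}

\begin{thebibliography}{BLMNPS21}

\bibitem[AHR20]{AHR}
J. Alper, J. Hall, and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

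\bibitem[ALT26]{ALT}
A. Aravena, P. Liu, and J. Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[BFK14]{BFK}
M. Ballard, D. Favero, and L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 1--111.

\bibitem[BLMNPS21]{BLMNPS}
A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, and P. Stellari, \emph{Stability conditions in families}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 157--325.

\bibitem[Bri07]{Bri}
T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[DLP85]{DLP}
J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

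\bibitem[DM98]{DM}
O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[Dyc11]{Dyc}
T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[FGLZ25]{FGLZ}
S. Feyzbakhsh, H. Guo, Z. Liu, and S. Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, Compos. Math. (2025).

\bibitem[HLR25]{HLR}
D. Halpern-Leistner and A.-A. Robotis, \emph{The space of augmented stability conditions}, arXiv:2501.00710.

\bibitem[IM15]{IM}
A. Iliev and L. Manivel, \emph{Fano manifolds of Calabi--Yau Hodge type}, J. Pure Appl. Algebra \textbf{219} (2015), 2225--2244.

\bibitem[Kuz19]{Kuz19}
A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019), 239--267.

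\bibitem[Liu25]{Liu}
P. Liu, \emph{Stability conditions and moduli spaces on Kuznetsov component of cubic fivefolds}, preprint (2025).

\bibitem[LLPZ24]{LLPZ}
C. Li, Y. Lin, L. Pertusi, and X. Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[Orl09]{Orl}
D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Algebra, arithmetic, and geometry, Vol. II, Progr. Math., vol. 270, Birkh\"auser, 2009, pp. 503--531.

\bibitem[PR20]{PR}
M. Petkovi\'c and F. Rota, \emph{A note on the Kuznetsov component of the Veronese double cone}, arXiv preprint (2020).

\bibitem[PY21]{PY}
L. Pertusi and S. Yang, \emph{Some remarks on Fano three-folds of index two and stability conditions}, Int. Math. Res. Not. (2021), doi:10.1093/imrn/rnaa387.

\bibitem[Tod13]{Toda}
Y. Toda, \emph{Gepner type stability conditions on graded matrix factorizations}, arXiv:1302.6293.

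\bibitem[Wu26]{Wu}
D. Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.

\bibitem[Yos01]{Yos}
K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\end{thebibliography}

\end{document}
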